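\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\eps}{\varepsilon}

\title[Arithmetic progressions of zeros]{Arithmetic progressions of zeros of $L$-functions\\ of degree three and of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Putnam proved that the Riemann zeta function cannot vanish at all the points $1/2+ibn$, $n\geq 1$. In this article, we prove that an $L$-function of a cusp form on $\mathrm{GL}(3)$ satisfying the Ramanujan bound has no infinite vertical arithmetic progression of zeros. This applies unconditionally to symmetric squares of holomorphic newforms without complex multiplication. For the Riemann zeta function, we show that every vertical arithmetic progression of zeros up to height $T$ has $O(T^{3/5+\eps})$ terms. We also show that $\zeta(1/2+ibn)\neq0$ for some positive integer $n\ll b^{4/5}$, which saves a power over van Frankenhuijsen's bound $13b$.
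\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$, $a$, and $b>0$ be real numbers. The points $\sigma+i(a+bn)$, where $n$ runs over consecutive integers, form a \emph{vertical arithmetic progression}. The positive ordinates of the zeros of a primitive $L$-function are expected to be linearly independent over $\mathbb Q$. Hence such a progression should contain only a bounded number of zeros.

Much less is known. Putnam \cite{P} showed that $\zeta(1/2+ibn)$ cannot vanish for all $n\geq1$. Lapidus and van Frankenhuijsen \cite[Chapter 11]{LF} studied the problem for other Dirichlet series, including Hecke $L$-series, by means of fractal strings. For any progression on the critical line, Martin and Ng \cite{MN} proved that a Dirichlet $L$-function is non-zero at $\gg N/\log N$ of the first $N$ points. Li and Radziwi\l\l\ \cite{LR} obtained the proportion $1/3$ for $\zeta(s)$. We know of no earlier work that excludes an infinite progression of zeros for general cusp forms on $\mathrm{GL}(3)$, even under the Ramanujan conjecture.

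Let $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. We call $L(s)=\sum_{m\geq1}\lambda(m)m^{-s}$ an \emph{admissible $L$-function of degree $d$} if the following conditions hold.
\begin{itemize}
\item[(L1)] For $\Re s>1$, we have $L(s)=\prod_p\prod_{j=1}^d(1-\alpha_j(p)p^{-s})^{-1}$ with $|\alpha_j(p)|\leq1$.
\item[(L2)] Some non-zero polynomial multiple of $L$ is entire of finite order. For some $q>0$, $\mu_j\in\mathbb C$, and $|\omega_0|=1$, the function $\Lambda(s)=q^{s/2}L(s)\prod_{j=1}^d\Gamma_{\mathbb R}(s+\mu_j)$ satisfies $\Lambda(s)=\omega_0\overline{\Lambda(1-\bar s)}$.
\item[(L3)] For some $\kappa\in[1,2)$, we have $\sum_{p\leq x}|\lambda(p)|/p\leq\kappa\log\log x+O(1)$.
\end{itemize}

\begin{theorem}\label{T1}
Let $L$ be an admissible $L$-function of degree three. Let $\sigma,a\in\mathbb R$ and $b,\eps>0$. For all sufficiently large $N$, we have
\[
\#\{1\leq n\leq N\colon L(\sigma+i(a+bn))\neq0\}\geq N^{1/2-\eps}.
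\]
In particular, the zeros of $L$ contain no infinite vertical arithmetic progression.
\end{theorem}

\begin{corollary}\label{C1}
The conclusion of Theorem~\ref{T1} holds for
\begin{enumerate}
\item the $L$-function of any unitary cuspidal automorphic representation of $\mathrm{GL}_3(\mathbb A_{\mathbb Q})$ that is tempered at all finite places;
\item the symmetric square $L$-function of any holomorphic newform of weight at least two without complex multiplication;
\item the $L$-function of any unitary Hecke character of a cubic field.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) and (3), conditions (L1) and (L2) are standard; see \cite[Chapter 5]{IK}. In (1), the simple pole of the Rankin--Selberg $L$-function gives $\sum_{p\leq x}|\lambda(p)|^2/p\leq\log\log x+O(1)$. The Cauchy--Schwarz inequality then yields (L3) with $\kappa=1$. In (3), $|\lambda(p)|$ is at most the number of prime ideals of norm $p$, so we may again take $\kappa=1$. Case (2) is contained in (1), by the Gelbart--Jacquet lift \cite{GJ} and Deligne's theorem.
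\end{proof}

For $\zeta(s)$, one can also ask how long a finite progression of zeros can be. Van Frankenhuijsen \cite{F} considered zeros $\sigma+ibn$, $0<n<N$, with $\sigma\geq1/2$. He proved that $N<13b$ if $\sigma=1/2$, and that $N<b^{1/\sigma-1+o(1)}$ in general. For shifted progressions with $0\leq a<b$ and $b\geq1$, Martin and Ng \cite{MN} bounded the index of the first non-zero value on the critical line by $O(b^{3+\eps})$. We reduce both exponents.

\begin{theorem}\label{T2}
Let $\eps>0$ and $T\geq2$. Every vertical arithmetic progression of non-trivial zeros of $\zeta(s)$ in the region $|\Im s|\leq T$ has $O_\eps(T^{3/5+\eps})$ terms.
\end{theorem}

\begin{theorem}\label{T3}
Let $1/2\leq\sigma<1$, and put $\theta=4(1-\sigma)/(7\sigma-1)$. For every sufficiently large $b$, there is a positive integer $n\ll_\sigma b^{\theta}$ such that $\zeta(\sigma+ibn)\neq0$.
\end{theorem}

For $0\leq a<b$ and $b\geq1$, Theorem~\ref{T2} with $T=b(N+1)$ replaces $b^{3+\eps}$ by $b^{3/2+\eps}$. In Theorem~\ref{T3}, we always have $\theta<1/\sigma-1$, and $\theta=4/5$ on the critical line.

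These results do not resolve the whole problem. We obtain nothing in degree four or higher, and our proof needs the Ramanujan bound in (L1). The bounds for finite progressions also remain far from the conjectured $O(1)$.

\begin{notation}
We write $e(x)=e^{2\pi ix}$ and $\|x\|=\min_{k\in\mathbb Z}|x-k|$. The $k$-fold divisor function is $\tau_k$. Throughout,
\[
B=b/(2\pi),\qquad t_n=a+bn,\qquad s_n=\sigma+it_n.
\]
We fix a smooth function $W\geq0$, supported in $[1,2]$, with integral $1$. We put $\widehat W(y)=\int W(u)e^{-iuy}\,du$.
\end{notation}

\section{Mean value results and deduction of the main theorems}

The theorems of the introduction follow from three results on first moments.

\begin{theorem}\label{M1}
Let $L$ be admissible of degree three. Fix $\sigma\in[1/2,1]$, $a\in\mathbb R$, $b>0$, and an integer $r\geq1$. Then
\[
\lim_{T\to\infty}\frac bT\sum_nW\Big(\frac{t_n}T\Big)L(s_n)r^{-s_n}
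=\sum_{\substack{m\geq1\\ B\log(rm)\in\mathbb Z}}\frac{\lambda(m)}{(rm)^{\sigma+ia}}.
\]
\end{theorem}

The last series converges absolutely, because its indices lie in a geometric progression.

\begin{theorem}\label{M2}
Fix $0<\eps\leq1/10$, and let $\eta=\eps/10$. Suppose that $\sigma\in[1/2,1]$, $N\geq T^{3/5+\eps}$ is an integer, $b\geq(\log T)^{-2}$, and $T\leq t_n\leq2T$ for $N\leq n\leq2N$. Then, uniformly as $T\to\infty$,
\[
\frac1N\sum_nW\Big(\frac nN\Big)\zeta(s_n)\sum_{r\leq T^\eta}\frac{\mu(r)}{r^{s_n}}=1+o(1).
\]
\end{theorem}

\begin{theorem}\label{M3}
Let $\sigma$ and $\theta$ be as in Theorem~\ref{T3}. There is $C=C(\sigma)$ such that, for all sufficiently large $b$ and all integers $N$ with $Cb^\theta\leq N\leq b$,
\[
\Re\sum_{1\leq n<N}\Big(1-\frac nN\Big)\zeta(\sigma+ibn)\geq\frac N5.
\]
\end{theorem}

Theorem~\ref{T3} is immediate from Theorem~\ref{M3}.

\begin{proof}[Proof of Theorem~\ref{T1} assuming Theorem~\ref{M1}]
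By (L1) and (L2), we may suppose that $1/2\leq\sigma\leq1$. Any two integers $m>1$ with $B\log m\in\mathbb Z$ have a common power, and hence have the same prime factors. We may therefore choose a prime $p_0$ that divides every such integer. Let $E(s)=\prod_j(1-\alpha_j(p_0)p_0^{-s})$. Then $E(s)L(s)=\sum_{p_0\nmid m}\lambda(m)m^{-s}$ for $\Re s>1$. Theorem~\ref{M1} with $r=1,p_0,p_0^2,p_0^3$ gives
\begin{equation}\label{e:first}
\frac bT\sum_nW(t_n/T)E(s_n)L(s_n)\to1.
\end{equation}

We also have the standard bound
\begin{equation}\label{e:second}
\sum_{T\leq t_n\leq2T}|L(s_n)|^2\ll T^{3/2+\eps}.
\end{equation}
To see this, take $X=T^{3/2}$ in Lemma~\ref{AFE} below. Truncate both sums at $T^{3/2+\eps'}$, and write $V$ as a Mellin integral on $\Re w=\eps'$, where $\eps'$ is small. The mean value theorem for Dirichlet polynomials at well-spaced points \cite[Theorem 9.4]{IK} gives \eqref{e:second}.

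Since $E(s_n)$ is bounded, the theorem follows from \eqref{e:first}, \eqref{e:second}, and the Cauchy--Schwarz inequality. Progressions going downwards are covered by considering $\overline{L(\bar s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} assuming Theorem~\ref{M2}]
Let $\eps\leq1/10$, and suppose that $T$ is large and the progression has at least $T^{3/5+2\eps}$ terms. Put $N=\lceil T^{3/5+\eps}\rceil$. We use the symmetries of the zeros, split the ordinates into dyadic ranges, and renumber. This gives $\sigma\geq1/2$ and $1\leq T'\leq T$ such that $\zeta(s_n)=0$ and $T'\leq t_n\leq2T'$ for $N\leq n\leq2N$.

A unit interval at height $T'$ contains $O(\log(2T'))$ ordinates. Hence $N\ll(bN+1)\log(2T')$. Since $bN\leq T'$, this forces $T'$ to be large and $b\gg1/\log T'$. Theorem~\ref{M2}, with $T'$ in place of $T$, now gives a contradiction.
\end{proof}

\section{Outline of the proofs of Theorems~\ref{M1}, \ref{M2}, and \ref{M3}}

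This section is informal and is not used later.

As in \cite{G,LR}, summation over the progression detects the integers $m$ for which $B\log m$ is close to an integer. Suppose that $\sigma=1/2$ and that we cut the Dirichlet series at $X$. The unwanted integers then contribute about $X^{1/2}/T$. The functional equation turns the rest of the series into a sum of length $Y\approx T^3/X$, which contributes about $(Y/T)^{1/2}$. Luo \cite{L} used an unbalanced splitting of this kind for twists by Dirichlet characters.

For $X=T^2$, both contributions have the size of the main term. We therefore take $X$ smaller by a power of $\log T$. The loss in the second sum is recovered from cancellation in sums of $\overline{\lambda(m)}e(cm^{1/3})$. To find this cancellation, we split off a prime factor of $m$, following Daboussi and K\'atai \cite{K}, by means of Ramar\'e's identity as in \cite{MR}.

In Theorem~\ref{M2}, $b$ is large, and small integers $m$ may also be detected. Products of detected integers are essentially detected again. Thus, by the usual device of taking powers, we can move the counting to a range where a theorem of Huxley and Sargos \cite{HS} applies.

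In Theorem~\ref{M3}, the detected integers all contribute with the right sign. Positivity is also the basis of \cite{F}. Our gain comes from shortening the first sum and estimating the second one non-trivially.

\section{Splitting the $L$-function into two sums}

For $y>0$, let
\[
V(y)=\frac1{2\pi i}\int_{(2)}y^{-w}e^{w^2}\frac{dw}w=\frac1{\sqrt\pi}\int_{(\log y)/2}^\infty e^{-u^2}\,du.
\]
This function is positive and decreasing, and $V(1)=1/2$. For all $A>0$ and $j\geq0$, we have $V(y)=1+O_A(y^A)$ and $y^jV^{(j)}(y)\ll_{A,j}(1+y)^{-A}$.

\begin{lemma}\label{AFE}
Let $L$ be admissible of degree $d$, and put $Q=q/(2\pi)^d$. There are $\nu\in\mathbb R$ and $|\omega|=1$ with the following property. For $s=\sigma+it$, set
\[
\chi_0(s)=\omega\, t^{i\nu}e^{idt}(Qt^d)^{1/2-\sigma-it}.
\]
Fix $A,\eps>0$. Uniformly for $1/2\leq\sigma\leq1$, large $t$, and $1\leq X\leq t^A$, we have
\[
L(s)=P(s)+D(s)+O(t^{d/2-1+\eps}X^{-\sigma}),
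\]
where
\[
P(s)=\sum_{m\geq1}\frac{\lambda(m)}{m^s}V\Big(\frac mX\Big),\qquad
D(s)=\chi_0(s)\sum_{m\geq1}\frac{\overline{\lambda(m)}}{m^{1-s}}V\Big(\frac{mX}{Qt^d}\Big).
\]
For $L=\zeta$, we have $\nu=0$.
\end{lemma}

\begin{proof}
We start from
\[
P(s)=\frac1{2\pi i}\int_{(2)}L(s+w)X^we^{w^2}\frac{dw}w
\]
and move the line to $\Re w=-\sigma-\eps/(2d)$. The pole at $w=0$ gives $L(s)$. The poles of $L$ give $O(e^{-t})$. By polynomial growth in vertical strips, the range $|\Im w|>\log t$ contributes less than any fixed negative power of $t$.

Write (L2) as $L(s)=\chi(s)\overline{L(1-\bar s)}$. For $|\Im w|\leq\log t$, Stirling's formula gives
\[
\chi(s+w)=\chi_0(s)(Qt^d)^{-w}\big(1+O(t^{-1}\log^2t)\big).
\]
The series $\sum_m\overline{\lambda(m)}m^{s+w-1}$ converges absolutely on the new line. Hence the error in Stirling's formula contributes $O(t^{d/2-1+\eps}X^{-\sigma})$. In the main term, we restore the whole line and replace $w$ by $-w$. The result is $-D(s)$.
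\end{proof}

We shall use three known estimates.

\begin{lemma}[Shiu \cite{S}]\label{Shiu}
Let $f$ be multiplicative with $0\leq f\leq\tau_3$. For large $x$ and $x^{1/4}\leq y\leq x$, we have
\[
\sum_{x<m\leq x+y}f(m)\ll\frac y{\log x}\exp\Big(\sum_{p\leq x}\frac{f(p)}p\Big).
\]
\end{lemma}

\begin{lemma}[{van der Corput; \cite[Theorems 5.9 and 5.11]{T}}]\label{vdC}
Let $f$ be a smooth real function on an interval $I$ of length at most $H$, where $H\geq1$. Then
\[
\sum_{n\in I}e(f(n))\ll
\begin{cases}
H\rho^{1/2}+\rho^{-1/2}&\text{if }|f''|\asymp\rho\text{ on }I,\\
H\rho^{1/6}+H^{1/2}\rho^{-1/6}&\text{if }|f'''|\asymp\rho\text{ on }I.
\end{cases}
\]
\end{lemma}

\begin{lemma}[Huxley and Sargos \cite{HS}]\label{HS}
Let $f$, $I$, and $H$ be as in Lemma~\ref{vdC}, with $|f'''|\asymp\rho$ on $I$. For $0<\delta<1/4$, we have
\[
\#\{\ell\in I\cap\mathbb Z\colon\|f(\ell)\|<\delta\}\ll H\rho^{1/6}+H\delta^{1/3}+(\delta/\rho)^{1/3}+1.
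\]
\end{lemma}

\section{Applying the Poisson summation formula}\label{S:Poisson}

In Sections~\ref{S:Poisson} to \ref{S:dual}, the data of Theorem~\ref{M1} are fixed, and implied constants may depend on them. Note that $|\lambda|\leq\tau_3$. We choose
\begin{equation}\label{e:XY}
X=T^2(\log T)^{-\kappa},\qquad Y=QT^3/X=QT(\log T)^{\kappa}.
\end{equation}
For every smooth function $F$ on $(0,\infty)$, the Poisson summation formula reads
\begin{equation}\label{e:Poisson}
\frac bT\sum_nW\Big(\frac{t_n}T\Big)F(t_n)=\sum_{\ell\in\mathbb Z}e\Big(\frac{\ell a}b\Big)\int W(u)F(Tu)e^{-i\ell Tu/B}\,du.
\end{equation}

\begin{proposition}\label{P1}
The limit formula of Theorem~\ref{M1} holds with $P$ in place of $L$.
\end{proposition}

\begin{proof}
By \eqref{e:Poisson}, the mean in question is $\sum_m\lambda(m)(rm)^{-\sigma}V(m/X)K(m)$, where
\[
K(m)=\sum_\ell e(\ell a/b)\,\widehat W\big(T(\log(rm)+\ell/B)\big)\ll(1+T\|B\log(rm)\|)^{-2}.
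\]
For fixed $m$, the quantity $K(m)$ tends to $(rm)^{-ia}$ if $B\log(rm)\in\mathbb Z$, and to $0$ otherwise. It therefore suffices to show that the terms $m>M_0$ contribute $O(M_0^{-1/3})+o(1)$.

We group the $m$ according to the integer $\ell$ nearest to $B\log(rm)$, and put $x=e^{\ell/B}/r$. The numbers $x$ form a geometric progression, and each group contributes at most a constant times
\[
U(x)=x^{-1/2}(1+x/X)^{-2}\sum_{m\asymp x}|\lambda(m)|\Big(1+\frac{T|m-x|}x\Big)^{-2}.
\]
The divisor bound gives $U(x)\ll x^{-49/100}(1+x/T)$. Thus the groups with $M_0\ll x\leq T^{3/2}$ contribute $O(M_0^{-1/3}+T^{-1/5})$.

If $x>T^{3/2}$, we split the sum into intervals of length $x/T\geq x^{1/3}$. Lemma~\ref{Shiu} and (L3) give
\[
U(x)\ll x^{1/2}T^{-1}(\log x)^{\kappa-1}(1+x/X)^{-2}.
\]
These groups contribute $\ll X^{1/2}T^{-1}(\log T)^{\kappa-1}=(\log T)^{\kappa/2-1}$, which tends to $0$.
\end{proof}

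\section{Splitting off a prime factor}

\begin{lemma}\label{bilinear}
Let $f$ be multiplicative with $|f|\leq\tau_3$. Let $T$ be large, let $T^{9/10}\leq M\leq T^{11/10}$, and let $I\subset[M,8M]$ be an interval. Then
\[
\sum_{m\in I}f(m)\exp\big(3iT(m/M)^{1/3}\big)\ll\frac{M(\log\log T)^3}{\log T}.
\]
\end{lemma}

\begin{proof}
Denote the exponential by $\phi(m)$. Let $\mathcal P$ be the set of primes in $(R_0,T^{1/10}]$, where $R_0=(\log T)^{100}$. Let $w(m)$ be the number of primes in $\mathcal P$ dividing $m$. By Lemma~\ref{Shiu} and Mertens' theorem, the terms with $w(m)=0$ contribute
\[
\ll\frac M{\log T}\exp\Big(\sum_{p\leq8M,\ p\notin\mathcal P}\frac3p\Big)\ll\frac{M(\log\log T)^3}{\log T}.
\]

The sum of the remaining terms equals
\[
\sum_{p\in\mathcal P}\sum_{k\colon pk\in I}\frac{f(pk)}{w(pk)}\phi(pk)
=\sum_{p\in\mathcal P}\sum_{k\colon pk\in I}\frac{f(p)f(k)}{1+w(k)}\phi(pk)+O\Big(\frac{M\log^2T}{R_0}\Big).
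\]
Indeed, the summands agree unless $p\mid k$, and such $k$ contribute $O(Mp^{-2}\log^2T)$ for each $p$.

Let $S_R$ be the part of the last double sum with $R<p\leq2R$, where $R_0\leq R\leq T^{1/10}$. In it we have $k\asymp H:=M/R\geq T^{4/5}$. Since $\sum_{k\ll H}\tau_3(k)^2\ll H\log^8T$, the Cauchy--Schwarz inequality gives
\[
|S_R|^2\ll H\log^8T\sum_{R<p,p'\leq2R}\Big|\sum_{k\colon pk,\,p'k\in I}\phi(pk)\overline{\phi(p'k)}\Big|.
\]
The terms $p=p'$ contribute $O(RH)$ to the double sum. If $p\neq p'$, the phase has second derivative of size $F/H^2$ in $k$, where $F=T|p-p'|/R\in[T^{9/10},T]$. By Lemma~\ref{vdC}, the inner sum is then $\ll F^{1/2}+HF^{-1/2}\ll HT^{-3/10}$. Therefore
\[
|S_R|^2\ll M^2(\log T)^8(R^{-1}+T^{-3/10})\ll M^2(\log T)^{-92}.
\]
Summing over $O(\log T)$ dyadic values of $R$ finishes the proof.
\end{proof}

\section{Estimating the dual sum and proof of Theorem~\ref{M1}}\label{S:dual}

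\begin{proposition}\label{P2}
With $X$ as in \eqref{e:XY}, we have $\mathcal D:=\frac bT\sum_nW(t_n/T)D(s_n)r^{-s_n}\to0$.
\end{proposition}

\begin{proof}
By \eqref{e:Poisson} and the definition of $\chi_0$, we have
\[
\mathcal D=\omega T^{i\nu}r^{-\sigma}(QT^3)^{1/2-\sigma}\sum_{m\geq1}\frac{\overline{\lambda(m)}}{m^{1-\sigma}}\sum_{\ell\in\mathbb Z}e\Big(\frac{\ell a}b\Big)J(m,\ell).
\]
Here
\begin{gather*}
J(m,\ell)=\int g_m(u)\exp\big(3iTu(1+\log(v/u))\big)\,du,\\
g_m(u)=W(u)u^{3/2-3\sigma+i\nu}V\Big(\frac m{Yu^3}\Big),\qquad
v=\Big(\frac m{M_\ell}\Big)^{1/3},\qquad M_\ell=rQT^3e^{\ell/B}.
\end{gather*}
Every derivative of $g_m$ is $O((1+m/Y)^{-2})$. The derivative of the phase is $3T\log(v/u)$.

If $v\notin[1/2,4]$, two integrations by parts give
\[
J(m,\ell)\ll T^{-2}(1+|\log v|)^{-2}(1+m/Y)^{-2}.
\]
For each $m$, there are $O(1)$ integers $\ell$ with $v\in[1/2,4]$. For these, the stationary phase formula \cite[Theorem 7.7.5]{H} gives, uniformly,
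\[
J(m,\ell)=e^{-\pi i/4}\Big(\frac{2\pi v}{3T}\Big)^{1/2}g_m(v)e^{3iTv}+O\big(T^{-3/2}(1+m/Y)^{-2}\big).
\]
Moreover, $\sum_m\tau_3(m)m^{\sigma-1}(1+m/Y)^{-2}\ll T^{\sigma+\eps}$ for every $\eps>0$. If $\sigma>1/2$, these estimates already give $\mathcal D\ll T^{1-2\sigma+\eps}=o(1)$.

Let $\sigma=1/2$. The error terms contribute $O(T^{-1+\eps})$ to $\mathcal D$. In the main term, we have $g_m(v)=W(v)v^{i\nu}V(M_\ell/Y)$, which vanishes unless $M_\ell\leq m\leq8M_\ell$. By partial summation,
\[
\mathcal D\ll T^{-1/2}\sum_{\ell\colon M_\ell\geq1/8}\frac{V(M_\ell/Y)}{M_\ell^{1/2}}\max_{I\subset[M_\ell,8M_\ell]}\Big|\sum_{m\in I}\overline{\lambda(m)}\,e^{3iT(m/M_\ell)^{1/3}}\Big|+o(1),
\]
where $I$ runs over intervals. The $M_\ell$ form a geometric progression. By the divisor bound and the decay of $V$, those outside $[T^{9/10},T^{11/10}]$ contribute $O(T^{-1/30})$. We apply Lemma~\ref{bilinear} to the others, and obtain
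\[
\mathcal D\ll\Big(\frac YT\Big)^{1/2}\frac{(\log\log T)^3}{\log T}+o(1)\ll(\log T)^{\kappa/2-1}(\log\log T)^3+o(1).
\]
This tends to $0$, since $\kappa<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M1}]
For $T\leq t\leq2T$ and $X$ as in \eqref{e:XY}, the error term in Lemma~\ref{AFE} is $O(T^{-1/3})$. The theorem follows from Propositions~\ref{P1} and \ref{P2}.
\end{proof}

\section{Counting integers near a geometric progression}

In this section, we assume the hypotheses of Theorem~\ref{M2}. Implied constants depend only on $\eps$. Since $bN\leq T$, we have
\begin{equation}\label{e:BD}
(\log T)^{-2}\ll B\leq T^{2/5-\eps},\qquad\Delta:=T^\eta/N\leq T^{-3/5-9\eps/10}.
\end{equation}

\begin{proposition}\label{P3}
For $T^\eta\leq M\leq T^{6/5}$, let
\[
\mathcal B=\{m\in\mathbb Z\colon M<m\leq2M,\ \|B\log m\|\leq\Delta\}.
\]
Then $\#\mathcal B\ll M^{1/2}T^{-\eps\eta/5}$.
\end{proposition}

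\begin{proof}
Let $k$ be the least positive integer such that $Z:=M^k\geq T^{3/5}$. Then $k\leq1/\eta$ and $Z\leq T^{6/5}$. Let $\mathcal B'$ be the set of integers $m\in(Z,2^kZ]$ with $\|B\log m\|\leq k\Delta$. We claim that
\begin{equation}\label{e:claim}
\#\mathcal B'\ll Z^{1/2}T^{-\eps/4}.
\end{equation}
Every product of $k$ elements of $\mathcal B$ lies in $\mathcal B'$, and $m$ arises from at most $\tau_k(m)$ such products. Hence \eqref{e:claim} gives $(\#\mathcal B)^k\ll M^{k/2}T^{-\eps/5}$, which implies the proposition.

It remains to prove \eqref{e:claim}. Let $\delta=C_0Z\Delta/B$, where $C_0$ is a large constant. Each $m\in\mathcal B'$ satisfies $|m-e^{\ell/B}|<\delta$ for some integer $\ell$. These $\ell$ lie in an interval of length $O(B)$ on which $e^{\ell/B}\asymp Z$. Thus $\#\mathcal B'\ll(B+1)(\delta+1)$. If $\delta\geq1/4$ or $B\leq T^{1/4}$, this gives
\[
\#\mathcal B'\ll Z\Delta\log^2T+T^{1/4},
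\]
and \eqref{e:claim} follows from \eqref{e:BD} and $T^{3/5}\leq Z\leq T^{6/5}$.

Otherwise, each $\ell$ corresponds to at most one $m$. Lemma~\ref{HS} with $f(x)=e^{x/B}$ and $\rho=Z/B^3$ gives
\begin{align*}
Z^{-1/2}\,\#\mathcal B'&\ll B^{1/2}Z^{-1/3}+B^{2/3}\Delta^{1/3}Z^{-1/6}+\big((B^2\Delta)^{1/3}+1\big)Z^{-1/2}\\
&\ll T^{-\eps/2}+T^{-1/30}+T^{-7/30}.
\end{align*}
Since $\eps\leq1/10$, this proves \eqref{e:claim}.
\end{proof}

\section{Proof of Theorems~\ref{M2} and \ref{M3}}

\begin{proof}[Proof of Theorem~\ref{M2}]
We apply Lemma~\ref{AFE} to $\zeta$ with $X=T^{1+\eta}$. The dual sum is negligible, so $\zeta(s_n)=P(s_n)+O(T^{-1/2})$. Hence the mean in the theorem equals
\[
\sum_{m\geq1}\frac{c(m)}{m^{\sigma+ia}}K_N(B\log m)+o(1),
\]
where
\[
c(m)=\sum_{r\mid m,\ r\leq T^\eta}\mu(r)V\Big(\frac m{rX}\Big),\qquad K_N(x)=\frac1N\sum_nW\Big(\frac nN\Big)e(-nx).
\]
By Poisson summation, $K_N(0)=1+o(1)$ and $K_N(x)\ll_A(1+N\|x\|)^{-A}$. Thus $m=1$ contributes $1+o(1)$.

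The terms $1<m\leq T^\eta$ are negligible, because $\sum_{r\mid m}\mu(r)=0$ and $V(y)=1+O_A(y^A)$. The terms $m>T^{6/5}$ are negligible by the decay of $V$. Those with $\|B\log m\|>\Delta$ are negligible by the decay of $K_N$. For the remaining terms, we use $|c(m)|\leq\tau_2(m)$ and Proposition~\ref{P3} on each dyadic range. They contribute $O(T^{-\eps\eta/6})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M3}]
Here $a=0$, and implied constants depend on $\sigma$. We apply Lemma~\ref{AFE} to $\zeta$ with $X=(cN)^{1/(1-\sigma)}$, where $c>0$ is a small constant. The error term is $O(b^{-1/3})$ for each $1\leq n<N$.

The Fej\'er kernel $\sum_{|n|<N}(1-|n|/N)e(nx)$ is non-negative and equals $N$ at $x=0$. Keeping only the term $m=1$ of $P$, we find that
\[
\sum_{|n|<N}\Big(1-\frac{|n|}N\Big)P(s_n)\geq NV(1/X)\geq\frac N2.
\]
The term $n=0$ is $P(\sigma)\ll X^{1-\sigma}=cN$. We may therefore fix $c$ so that
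\begin{equation}\label{e:Fejer}
\Re\sum_{1\leq n<N}\Big(1-\frac nN\Big)P(s_n)\geq\frac{6N}{25}.
\end{equation}

We turn to $D$. Consider a dyadic range $H\leq n<2H$, where $1\leq H\leq N\leq b$. The phase of $\chi_0(s_n)m^{ibn}$ is $bn(1-\log(Qbn/m))$ up to a constant. Its third derivative has size $b/H^2$. By Lemma~\ref{vdC}, the corresponding exponential sum over any subinterval is
\[
\ll b^{1/6}H^{2/3}+b^{-1/6}H^{5/6}\ll b^{1/6}H^{2/3}.
\]
The remaining factors $1-n/N$, $(Qbn)^{1/2-\sigma}$, and $V(mX/(Qbn))$ are monotonic in $n$. By partial summation, this range contributes
\[
\ll b^{1/6}H^{2/3}(bH)^{1/2-\sigma}\sum_{m\geq1}m^{\sigma-1}\Big(1+\frac{mX}{bH}\Big)^{-2}\ll b^{2/3}H^{7/6}X^{-\sigma}.
\]
Summing over $H$, and using $\sigma/(1-\sigma)-1/6=2/(3\theta)$, we obtain
\[
\sum_{1\leq n<N}\Big(1-\frac nN\Big)D(s_n)\ll b^{2/3}N^{7/6}X^{-\sigma}\ll N\Big(\frac{b^\theta}N\Big)^{2/(3\theta)}.
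\]
If $C$ is large enough, the left-hand side has absolute value at most $N/50$. Together with \eqref{e:Fejer}, this proves the theorem for large $b$.
\end{proof}

\end{document}
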